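\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[bottom=3cm, top=3cm, left=2cm, right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,lmodern,framed,changepage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\px}{\partial_x}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\title{\textbf{A short proof of the asymptotic stability of solitary waves for the 1D near-cubic Schrödinger equation without internal modes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{adjustwidth}{80pt}{80pt}
\small\textsc{Abstract.} We give a short proof of Rialland's theorem on the asymptotic stability, in the energy space, of the small solitary waves of $i\partial_t\psi+\px^2\psi+|\psi|^2\psi-g(|\psi|^2)\psi=0$. It combines one virial estimate with a stationary inequality that follows from Ascoli's theorem. Neither a transformed evolution problem nor the scattering theory of the linearized operator is needed. The absence of internal modes and resonances is also proved anew, and only two derivatives of $g$ are used.
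\end{adjustwidth}

\bigskip

This paper concerns the equation
\begin{equation}\label{NLS}
i\,\partial_t\psi+\px^2\psi+|\psi|^2\psi-g(|\psi|^2)\psi=0,\qquad (t,x)\in\R\times\R,
\end{equation}
where $g:[0,+\infty)\to\R$ satisfies
\[
(H_1')\qquad g\in\mathscr C^2((0,+\infty))\cap\mathscr C^1([0,+\infty)),\quad g^{(k)}(s)\underset{s\to0}{=}o(s^{1-k})\ \text{ for }k=0,1,2,\quad g\not\equiv0\text{ near }0 .
\]
The Cauchy problem is locally well-posed in $H^1(\R)$, with conservation of mass and energy \cite{Ca}. For small $\omega>0$, the equation
\begin{equation}\label{eqphi}
\phi_\omega''=\omega\phi_\omega-\phi_\omega^3+g(\phi_\omega^2)\phi_\omega
\end{equation}
has exactly one positive even solution in $H^1(\R)$, and $\|\phi_\omega\|_{L^2}^2$ has a positive derivative with respect to $\omega$ (Lemma 1). By the classical criterion of \cite{GSS,We2}, the solitary wave $e^{i\omega t}\phi_\omega$ is therefore orbitally stable.

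\begin{leftbar}
\textbf{Proposition 1} (\cite{GSS,We2})\textbf{.} Let $\omega_0>0$ be small. For every $\epsilon>0$ there is $\delta>0$ such that, if $\|\psi(0)-\phi_{\omega_0}\|_{H^1}\leqslant\delta$, then the solution $\psi$ of \eqref{NLS} is global and
\[
\sup_{t\in\R}\ \inf_{(\gamma,\sigma)\in\R^2}\|\psi(t,\cdot+\sigma)-e^{i\gamma}\phi_{\omega_0}\|_{H^1}\leqslant\epsilon .
\]
\end{leftbar}

Asymptotic stability in the energy space was proved by Martel \cite{Ma} for $g(s)=s^2$. Rialland \cite{Ri} extended it to a general class of perturbations. With $G(s)=\int_0^sg$ and $\varepsilon_\omega=\sup_{0<s\leqslant3\omega}|sg''(s)|$, his repulsivity hypothesis reads
\[
(H_2)\qquad\lim_{\omega\to0}\frac1{\varepsilon_\omega^2\sqrt\omega}\int_\R\Big(-3g(\phi_\omega^2)+\phi_\omega^2g'(\phi_\omega^2)+4\frac{G(\phi_\omega^2)}{\phi_\omega^2}\Big)\dd x=+\infty .
\]
It holds for instance when $g(s)=s^\sigma$ with $\sigma>1$. His other hypothesis, $(H_1)$, is $(H_1')$ with five derivatives instead of two. The linearization of \eqref{NLS} at the solitary wave is described by
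\[
L_-=-\px^2+\omega-\phi_\omega^2+g(\phi_\omega^2),\qquad L_+=L_--2\phi_\omega^2+2\phi_\omega^2g'(\phi_\omega^2).
\]
Our first statement excludes internal modes and resonances together. It contains Theorem 1 and Corollary 2 of \cite{Ri}.

\begin{leftbar}
\textbf{Theorem 1.} Assume $(H_1')$ and $(H_2)$, and let $\omega>0$ be small enough. Let $\lambda\in\C$, and let $X,Y\in H^1_{\rm loc}(\R;\C)$ satisfy $X',Y'\in L^2(\R)$ and
\begin{equation}\label{IntM}
L_-X=\lambda Y,\qquad L_+Y=\lambda X .
\end{equation}
If $\lambda\neq0$, then $X=Y=0$. If $\lambda=0$, then $X\in\C\phi_\omega$ and $Y\in\C\phi_\omega'$.
\end{leftbar}

The second statement is the main theorem of \cite{Ri}, under the weaker hypothesis $(H_1')$.

\begin{leftbar}
\textbf{Theorem 2.} Assume $(H_1')$ and $(H_2)$, and let $\omega_0>0$ be small enough. There is $\delta>0$ with the following property. For every solution $\psi$ of \eqref{NLS} with $\|\psi(0)-\phi_{\omega_0}\|_{H^1}\leqslant\delta$, there exist $\beta_+\in\R$ and $\omega_+>0$ such that, for every bounded interval $I$,
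\[
\lim_{t\to+\infty}\ \inf_{(\gamma,\sigma)\in\R^2}\ \sup_{x\in I}\big|\psi(t,x+\sigma)-e^{i\gamma}e^{i\beta_+x}\phi_{\omega_+}(x)\big|=0 .
\]
\end{leftbar}

\textit{Remarks.}
\begin{itemize}
\item The proof gives $\mathscr C^1$ functions $\gamma(t)$, $\sigma(t)$ along which the convergence holds. It also shows that $|\beta_+|+|\omega_+-\omega_0|$ tends to $0$ with $\delta$.
\item One step is a compactness argument, so we obtain no explicit value of $\delta$.
\end{itemize}

Two methods are known for results of this type in the energy space. Both begin with the virial estimate of Kowalczyk, Martel and Muñoz \cite{KMM}. It bounds the derivative of the perturbation $u$, on an arbitrarily large scale $A$, by a localized $L^2$ norm of $u$. The difficulty is to bound this last norm.

In \cite{Ma,Ri}, one applies regularized fourth order operators to $u$, proves a second virial estimate for the resulting evolution problem, and inverts the transformation. Cuccagna and Maeda \cite{CM}, who treat even solutions for powers close to the cubic one, replace these steps by Kato smoothing estimates \cite{Ka,Mi}. They point out that their method is also suited to the case without internal mode. Their smoothing estimates rest on Jost functions and on dispersive estimates for the linearized group. For the generalized BBM equation, Cuccagna, Del Santo and Maeda \cite{CDM} obtain smoothing from resolvent bounds and a Fredholm argument. A different setting, with data in weighted spaces, is studied in \cite{CG}.

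Our proof is closest to \cite{CM}, in that it closes the virial estimate with an $L^2$ in time bound for the untransformed equation. The new point is that much less than a smoothing estimate is needed. Since the virial estimate controls the derivative of $u$, we may lose a small multiple of that derivative. After a Fourier transform in time, the required bound becomes a stationary inequality (Proposition 4). If it failed, Ascoli's theorem would produce a solution of \eqref{IntM} with derivative in $L^2$, which is what Theorem 1 excludes. Arguing by contradiction is classical for resolvent bounds (see \cite{Ag}). Here, however, there is no radiation condition, no spectral projection, and no separate treatment of thresholds or high frequencies. In fact the resolvent is never constructed.

For Theorem 1 we use the conjugation of Chang, Gustafson, Nakanishi and Tsai \cite{CGNT}, introduced in this context in \cite{Ma,Ri}. We split it into two identities with one-line proofs, and apply it only to solutions of \eqref{IntM}. We then pass to the sum and difference of the unknowns, as is done in \cite{Ri2} to construct an internal mode, and conclude with one Pohozaev identity. The role of the integral in $(H_2)$ goes back to Simon \cite{Si}. Apart from the Cauchy theory and Proposition 1, no result of the papers cited here is used.

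We write $\langle u,v\rangle=\Re\int_\R u\bar v$, $\|u\|=\|u\|_{L^2}$, and $u=u_1+iu_2$ with $u_1,u_2$ real. The only weights are
\[
\rho(x)=e^{-|x|/8},\qquad\zeta_A(x)=e^{-|x|/A}\quad(A\geqslant16).
\]
In Sections 1 and 2, the constants $C$ do not depend on $\omega_0$. In Section 3, $\omega_0$ is fixed, and they do not depend on $A$, $\epsilon$, $T$ or the solution.

\section{Preliminaries}

\subsection{Solitary waves}

We replace $\psi(t,x)$ by $\omega_0^{-1/2}\psi(t/\omega_0,x/\sqrt{\omega_0})$ and $g(s)$ by $g(\omega_0s)/\omega_0$, and keep the same letters. The frequency $\omega_0$ becomes $1$, and it is enough to prove both theorems at this frequency. We now have $\varepsilon:=\sup_{0<s\leqslant3}|sg''(s)|=\varepsilon_{\omega_0}>0$. By $(H_1')$, $g'(s)$ and $sg''(s)$ tend to $0$ uniformly on $(0,4]$ as $\omega_0\to0$. Set
\[
f(w)=|w|^2w-g(|w|^2)w,\qquad F(w)=\tfrac14|w|^4-\tfrac12G(|w|^2).
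\]
The function $f$ is $\mathscr C^2$ on $\C=\R^2$, and its restriction to $[-2,2]$ tends to $f_0(w)=w^3$ in $\mathscr C^2$ as $\omega_0\to0$.

\begin{leftbar}
\textbf{Lemma 1.} For $\omega_0$ small and $\omega$ in a fixed neighbourhood of $1$, equation \eqref{eqphi} has a unique positive even solution $\phi_\omega\in H^1(\R)$. It is $\mathscr C^2$ in $\omega$ and, with $\Lambda_\omega=\partial_\omega\phi_\omega$,
\[
\phi_\omega^2<3,\qquad|\px^j\partial_\omega^k\phi_\omega(x)|\leqslant Ce^{-|x|/2}\quad(0\leqslant j,k\leqslant2),\qquad\langle\phi_\omega,\Lambda_\omega\rangle\geqslant\tfrac12 .
\]
\end{leftbar}

\textit{Proof.} Let $\mathcal E_j$ be the Banach space of real even $\mathscr C^j$ functions whose derivatives of order at most $j$ are $O(e^{-|x|/2})$. Let $Q=\sqrt2/\cosh$. Regard $f$ as a parameter in $\{f\in\mathscr C^2([-2,2]):f(0)=0\}$. The map $(v,\omega,f)\mapsto v''-\omega v+f(v)$, with $v\in\mathcal E_2$ and values in $\mathcal E_0$, is $\mathscr C^2$ near $(Q,1,f_0)$ and vanishes at that point. Its differential in $v$ there is $\px^2-1+3Q^2$, a compact perturbation of the isomorphism $\px^2-1:\mathcal E_2\to\mathcal E_0$. An element of its kernel has zero Wronskian with the odd solution $Q'$, so it vanishes. The implicit function theorem gives a solution $\phi_\omega\in\mathcal E_2$ that is $\mathscr C^2$ in $(\omega,f)$, hence the exponential bounds. For $f=f_0$ this solution is $\sqrt\omega\,Q(\sqrt\omega x)$, so $\langle\phi_1,\Lambda_1\rangle=1$. The last inequality follows by continuity.

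Every $H^1$ solution $\phi$ of \eqref{eqphi} satisfies
\begin{equation}\label{first}
(\phi')^2=\phi^2\big(\omega-J(\phi^2)\big),\qquad J(s)=\frac s2-\frac{G(s)}s,\quad J(0)=0 .
\end{equation}
A zero of $\phi_\omega$ would thus be a double zero, which is impossible. So $\phi_\omega>0$. For $\omega_0$ small and $\omega$ near $1$, $J$ is increasing on $[0,3]$ and $J(3)>\omega$. Hence any positive even $H^1$ solution satisfies $\phi^2<3$, and $\phi(0)$ is determined by $J(\phi(0)^2)=\omega$. This proves uniqueness. \hfill\qedsymbol

From \eqref{eqphi} we get
\begin{equation}\label{ker}
L_-\phi_\omega=0,\qquad L_-(x\phi_\omega)=-2\phi_\omega',\qquad L_+\phi_\omega'=0,\qquad L_+\Lambda_\omega=-\phi_\omega .
\end{equation}
From now on $\phi=\phi_1$ and $\Lambda=\Lambda_1$. Unless stated otherwise, $L_\pm$ are taken at $\omega=1$.

\subsection{Conjugate identities}

Let $R=\phi'/\phi$ and $s=\phi^2$, and evaluate $g$, $g'$, $G$ at $s$. By \eqref{eqphi} and \eqref{first},
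\[
R^2=1-\frac s2+\frac Gs,\qquad R'=-\frac s2+g-\frac Gs,\qquad R''=RK\quad\text{with}\quad K=-s+2sg'-2g+\frac{2G}s .
\]
Thus $R$ is $\mathscr C^3$ and bounded, $K$ is $\mathscr C^1$, and $R'$, $R''$ decay exponentially. Put $S=\px-R=\phi\,\px\,\phi^{-1}$ and $S^*=-\px-R$. Then $L_-=S^*S$ and $L_+=L_-+2R'+K$. We define
\[
M_+=SS^*=L_--2R',\qquad M_-=M_+-2R'+K .
\]

\begin{leftbar}
\textbf{Lemma 2.} On $\mathscr C^3$ functions, $\;M_-S=(S^2-K)S^*\;$ and $\;S^*(S^2-K)=SL_+$.
\end{leftbar}

\textit{Proof.} We use $M_+S=SL_-$, $[S,R']=R''=RK$ and $S+S^*=-2R$:
\begin{align*}
M_-S-(S^2-K)S^*&=S(L_--M_+)-2R'S+K(S+S^*)=2[S,R']-2RK=0,\\
S^*(S^2-K)-SL_+&=(L_--M_+)S-2SR'-(S+S^*)K=-2[S,R']+2RK=0 .\tag*{\qedsymbol}
\end{align*}

Explicitly, $M_\pm=-\px^2+1+b\mp c$, where
\[
b=-3g+sg'+\frac{4G}s,\qquad c=-2g+sg'+\frac{2G}s .
\]
The function $\ell(s)=g-sg'$ satisfies $\ell'=-sg''$, so $|\ell(s)|\leqslant\varepsilon s$ on $[0,3]$. Since $b=\frac2s\int_0^s\ell-\ell$ and $c=\frac1s\int_0^s\ell-\ell$, we obtain
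\begin{equation}\label{bc}
|b(x)|+|c(x)|\leqslant4\varepsilon\phi(x)^2\leqslant C\varepsilon e^{-|x|}.
\end{equation}
In the rescaled variables, $(H_2)$ says exactly that
\begin{equation}\label{H2}
b_0:=\int_\R b\dd x\quad\text{satisfies}\quad\frac{b_0}{\varepsilon^2}\longrightarrow+\infty\quad\text{as }\omega_0\to0 .
\end{equation}

\section{Non-existence of internal modes}

We shall often use that a function $p$ with $p'\in L^2$ satisfies
\begin{equation}\label{holder}
|p(x)-p(y)|\leqslant|x-y|^{1/2}\|p'\| .
\end{equation}

\begin{leftbar}
\textbf{Lemma 3.} Let $\mu\in\C$ and $p\in H^1_{\rm loc}$, with $p'\in L^2$ and $h:=p''-\mu p\in L^2$. Then $p''\in L^2$ and $\mu p\in L^2$. If moreover $\mu$ and $p$ are real and $h$ decays exponentially, then
\[
2\|p'\|^2+\int_\R h\,(2xp'+p)=0 .
\]
\end{leftbar}

\textit{Proof.} We have $(1-\px^2)p'=(1-\mu)p'-h'\in H^{-1}$. Hence $p'\in H^1$, and $\mu p=p''-h\in L^2$. In the real case, the function $B=x\big((p')^2-\mu p^2\big)+pp'$ satisfies $B'=2(p')^2+h(2xp'+p)\in L^1$. As $(p')^2+|\mu|p^2$ is integrable, its product with $|x|$ tends to $0$ along a sequence going to $+\infty$ and along a sequence going to $-\infty$. By \eqref{holder}, so does $B$. Therefore $\int B'=0$. \hfill\qedsymbol

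\begin{leftbar}
\textbf{Proposition 2.} Assume $(H_1')$ and $(H_2)$, and let $\omega_0$ be small enough. If $\lambda\in\C$, $V',W'\in L^2$ and
\begin{equation}\label{sysM}
M_-V=\lambda W,\qquad M_+W=\lambda V,
\end{equation}
then $V=W=0$.
\end{leftbar}

\textit{Proof.} The functions $p=V+W$ and $q=V-W$ solve
\begin{equation}\label{pq}
p''-(1-\lambda)p=bp+cq,\qquad q''-(1+\lambda)q=bq+cp .
\end{equation}
The right-hand sides decay exponentially by \eqref{bc} and \eqref{holder}, so Lemma 3 applies to $p$ and $q$.

Suppose first that $\lambda\notin\R$. Then $V,W\in H^2$ by Lemma 3. If one of them vanishes, so does the other. Otherwise, since $M_\pm\geqslant\frac12$ by \eqref{bc}, both $\lambda\int W\overline V$ and $\lambda\int V\overline W$ are positive. Taking their product gives $\lambda^2>0$, a contradiction.

Now let $\lambda\in\R$. We may assume that $V,W$ are real and, after changing $(W,\lambda)$ into $(-W,-\lambda)$ if necessary, that $\lambda\geqslant0$. Set $N=|p(0)|+\|p'\|$, so that $|p(x)|\leqslant(1+|x|^{1/2})N$. By Lemma 3, $q\in H^2$. Multiplying the second equation in \eqref{pq} by $q$ gives $\frac12\|q\|^2\leqslant\|cp\|\,\|q\|$, hence $\|q\|\leqslant C\varepsilon N$. For the first equation, Lemma 3 gives
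\[
2\|p'\|^2+b_0\,p(0)^2=-\int_\R b\,\big(p^2-p(0)^2+2xpp'\big)-\int_\R cq\,(2xp'+p).
\]
By \eqref{bc} and \eqref{holder}, the right-hand side is at most
\[
C\varepsilon N\|p'\|+C\varepsilon N\|q\|\leqslant\|p'\|^2+C\varepsilon^2N^2 .
\]
Thus $(1-C\varepsilon^2)\|p'\|^2+(b_0-C\varepsilon^2)p(0)^2\leqslant0$. For $\omega_0$ small, both coefficients are positive by \eqref{H2}. So $N=0$, and $p=q=0$. \hfill\qedsymbol

\textit{Proof of Theorem 1.} If $\lambda=0$, the Wronskians $\phi X'-\phi'X$ and $\phi'Y'-\phi''Y$ are constant and integrable. They vanish, which is the claim.

Let $\lambda\neq0$. The equations \eqref{IntM} give $X\in\mathscr C^4$ and $Y\in\mathscr C^3$. Lemma 3, applied to $X\pm Y$ with $\mu=1\mp\lambda$, gives $X'',Y''\in L^2$. Define
\[
V=S^2X,\qquad W=(S^2-K)Y .
\]
By Lemma 2, $M_-V=(S^2-K)L_-X=\lambda W$ and $S^*W=SL_+Y=\lambda SX$. Applying $S$ to the last equality, we see that \eqref{sysM} holds. Next, $S^2=-L_--2RS$ and \eqref{IntM} give
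\[
V=-\lambda Y-2RX'+2R^2X,\qquad W=-\lambda X-2RY'+2(R^2+R')Y .
\]
Since $R$ is bounded and $R',R''$ decay exponentially, $V',W'\in L^2$. Proposition 2 yields $V=0$, that is, $(X/\phi)''=0$. So $X=c_1\phi+c_2x\phi$. By \eqref{ker}, $\lambda Y=L_-X=-2c_2\phi'$, and then $\lambda X=L_+Y=0$. Hence $X=0$ and $Y=0$. \hfill\qedsymbol

\section{Asymptotic stability}

We fix $\omega_0$ so that Lemma 1, Proposition 1 and Theorem 1 apply.

\subsection{Modulation decomposition}

We use the usual decomposition \cite{We1},
\begin{equation}\label{dec}
\psi(t,x+\sigma(t))=e^{i\gamma(t)+i\beta(t)x}\big(\phi_{\omega(t)}(x)+u(t,x)\big),\qquad\langle u,\tilde e_k\rangle=0\quad(1\leqslant k\leqslant4),
\end{equation}
with the notation
\[
(e_1,\dots,e_4)=(-i\phi_\omega,\,-ix\phi_\omega,\,\phi_\omega',\,-\Lambda_\omega),\qquad(\tilde e_1,\dots,\tilde e_4)=(i\Lambda_\omega,\,i\phi_\omega',\,x\phi_\omega,\,\phi_\omega).
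\]
The matrix $(\langle e_j,\tilde e_k\rangle)$ is diagonal. Its entries are $-\langle\phi_\omega,\Lambda_\omega\rangle$ (twice) and $\pm\frac12\|\phi_\omega\|^2$, so it is invertible. At the solitary wave, it is the Jacobian matrix of the four orthogonality conditions with respect to $(\gamma,\beta,\sigma,\omega)$. Recall that $\psi\in\mathscr C(\R;H^1)\cap\mathscr C^1(\R;H^{-1})$. Given a small $\epsilon>0$, Proposition 1 and the implicit function theorem therefore provide, for $\delta$ small enough, $\mathscr C^1$ parameters such that \eqref{dec} holds and
\begin{equation}\label{small}
\|u(t)\|_{H^1}+|\beta(t)|+|\omega(t)-1|\leqslant\epsilon\qquad(t\geqslant0).
\end{equation}
In particular $\|u\|_{L^\infty}\leqslant\epsilon$. Let $m=(\dot\gamma-\beta\dot\sigma+\beta^2-\omega,\ \dot\beta,\ \dot\sigma-2\beta,\ \dot\omega)$. Equation \eqref{NLS} becomes
\begin{equation}\label{equ}
\partial_tu=i\big[\px^2u-\omega u+f(\phi_\omega+u)-f(\phi_\omega)\big]+\sum_jm_je_j-i(m_1+m_2x)u+m_3\px u .
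\end{equation}
Set $\mathcal L_\omega u=L_-u_2-iL_+u_1$, with $L_\pm$ taken at frequency $\omega$. Since $f$ is $\mathscr C^2$, we can also write
\begin{equation}\label{eqlin}
\partial_tu=\mathcal L_\omega u+\sum_jm_je_j+r,\qquad|r|\leqslant C|u|^2+C|m|\big((1+|x|)|u|+|\px u|\big).
\end{equation}
By \eqref{ker} and \eqref{dec}, $\langle\mathcal L_\omega u,\tilde e_k\rangle=0$. Differentiating the orthogonality conditions in time thus gives
\[
m_k\langle e_k,\tilde e_k\rangle=-\langle r,\tilde e_k\rangle-m_4\langle u,\partial_\omega\tilde e_k\rangle=O\big(\|\rho u\|^2+\epsilon|m|\big).
\]
For $\epsilon$ small, we conclude that
\begin{equation}\label{mod}
|m|\leqslant C\|\rho u\|^2\leqslant C\epsilon\|\rho u\| .
\end{equation}

\subsection{Virial estimate}

The next estimate is a version of the first virial estimate of \cite{KMM,Ma}. The treatment of the quartic term is taken from \cite{KMM}.

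\begin{leftbar}
\textbf{Proposition 3.} There is $C_0>0$ such that, for all $A\geqslant16$, $\epsilon\leqslant1/(C_0A)$ and $T>0$,
\[
\int_0^T\|\px(\zeta_Au)\|^2\dd t\leqslant A\epsilon^2+C_0\int_0^T\|\rho u\|^2\dd t .
\]
\end{leftbar}

\textit{Proof.} Write \eqref{equ} as $\partial_tu=i(\px^2u-h)$, with
\[
h=-f(u)+(\omega+m_1+m_2x)u+im_3\px u+E,\qquad E=f(u)+f(\phi_\omega)-f(\phi_\omega+u)+i\sum_jm_je_j .
\]
As $f$ is $\mathscr C^2$ and $f(0)=0$, we have $|f(u)+f(\phi_\omega)-f(\phi_\omega+u)|\leqslant C\phi_\omega|u|$. Hence $|E|\leqslant C\rho^3(|u|+|m|)$.

For a real function $\Phi\in\mathscr C_c^\infty(\R)$, let $\mathcal I=\int\Phi\Im(\bar u\,\px u)$. Then
\[
\dot{\mathcal I}=2\int\Phi'|\px u|^2+\int\Phi''\Re(\bar u\,\px u)+\langle h,2\Phi\px u+\Phi'u\rangle .
\]
This is an integration by parts when $u$ is smooth. It follows in our case by mollifying $u$ and $h$ in $x$, since $h$ is continuous in time with values in $L^2_{\rm loc}$. Inserting $h$ and integrating by parts, we find $\dot{\mathcal I}=I_1+I_2+I_3+I_4$, where
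\begin{align*}
I_1&=2\int\Phi'|\px u|^2+\int\Phi''\Re(\bar u\,\px u),&I_2&=\int\Phi'\big(2F(u)-\Re(\bar uf(u))\big),\\
I_3&=-m_2\int\Phi|u|^2-m_3\int\Phi'\Im(\bar u\,\px u),&I_4&=\langle E,2\Phi\px u+\Phi'u\rangle .
\end{align*}
By dominated convergence, the time-integrated form of this identity extends to all $\Phi\in W^{2,\infty}(\R)$. We take $\Phi(x)=\int_0^x\zeta_A^2$, so that $|\Phi|\leqslant\min(|x|,A/2)$. We set $z=\zeta_Au$ and note that $\zeta_A\px u=\px z+A^{-1}\sgn(x)z$.

\textit{(About $I_1$.)} Using $|z(0)|^2\leqslant C\|\rho z\|(\|\px z\|+\|\rho z\|)$ and $|z|\leqslant|u|$, we get
\[
I_1=2\langle\zeta_A\px u,\px z\rangle=2\|\px z\|^2-\frac2A|z(0)|^2\geqslant2\|\px z\|^2-C\|\rho u\|\big(\|\px z\|+\|\rho u\|\big).
\]

\textit{(About $I_2$.)} We have $|I_2|\leqslant CP$, where $P=\int\zeta_A^2|u|^4=\int e^{2|x|/A}|z|^4$. Integrate by parts on each half-line. The boundary terms at $0$ are nonpositive, so
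\[
P\leqslant2A\int e^{2|x|/A}|z|^3|\px z|=2A\int\zeta_A|u|^3|\px z|\leqslant2A\epsilon P^{1/2}\|\px z\| .
\]
Hence $|I_2|\leqslant CA^2\epsilon^2\|\px z\|^2$.

\textit{(About $I_3$.)} By \eqref{small} and \eqref{mod}, $|I_3|\leqslant CA\epsilon^2\|\rho u\|^2$.

\textit{(About $I_4$.)} Since $A\geqslant16$, we have $|\px u|\leqslant\rho^{-1/2}|\px z|+|u|$. Using $|\Phi|\leqslant|x|$ and \eqref{mod},
\[
|I_4|\leqslant C\int\rho^2(|u|+|m|)(|\px z|+|u|)\leqslant C\|\rho u\|\big(\|\px z\|+\|\rho u\|\big).
\]

If $C_0$ is large and $A\epsilon\leqslant1/C_0$, these bounds and Young's inequality give $\dot{\mathcal I}\geqslant\|\px z\|^2-C_0\|\rho u\|^2$. We integrate over $[0,T]$ and use $|\mathcal I|\leqslant A\epsilon^2/2$. \hfill\qedsymbol

\subsection{Coercivity property and conclusion}

For $\lambda\in\R$ and $U=(X,Y)$, set $\mathcal H_\lambda U=(L_-X-\lambda Y,\ L_+Y-\lambda X)$.

\begin{leftbar}
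\textbf{Proposition 4.} For every $\eta>0$ there is $A\geqslant16$ such that, for all $\lambda\in\R$ and all $U=(X,Y)\in H^1(\R;\C^2)$ with $\rho\,\mathcal H_\lambda U\in L^2$,
\[
\|\rho U\|^2\leqslant\eta\,\|(\zeta_AU)'\|^2+A\Big(\|\rho\,\mathcal H_\lambda U\|^2+\Big|\int_\R\Lambda X\Big|^2+\Big|\int_\R x\phi Y\Big|^2\Big).
\]
\end{leftbar}

\textit{Proof.} Otherwise, for each integer $n\geqslant16$, the inequality fails with $A=n$ for some $\lambda_n\in\R$ and some $U_n=(X_n,Y_n)$ with $\|\rho U_n\|=1$. Then $Z_n=\zeta_nU_n$ satisfies $\|Z_n'\|^2\leqslant1/\eta$ and $\|\rho Z_n\|\leqslant1$. Moreover,
\begin{equation}\label{lim}
\|\rho\,\mathcal H_{\lambda_n}U_n\|\to0,\qquad\int\Lambda X_n\to0,\qquad\int x\phi Y_n\to0 .
\end{equation}
By \eqref{holder}, the $Z_n$ are equicontinuous and $|Z_n(x)|\leqslant C_\eta(1+|x|)^{1/2}$. By Ascoli's theorem, a subsequence converges locally uniformly to some $U=(X,Y)$, and $U'\in L^2$ by weak compactness. Since $\zeta_n\to1$ locally uniformly, $U_n\to U$ locally uniformly too. The bound $\rho|U_n|\leqslant C_\eta(1+|x|)^{1/2}e^{-|x|/16}$ then gives $\rho U_n\to\rho U$ in $L^2$. Consequently,
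\[
\|\rho U\|=1,\qquad\int\Lambda X=\int x\phi Y=0 .
\]
By \eqref{lim}, $\lambda_n(Y_n,X_n)\to(L_-X,L_+Y)$ in the sense of distributions. Testing against a function that is not orthogonal to $(Y,X)\neq0$, we see that $\lambda_n$ has a finite limit $\lambda$. Thus $(X,Y,\lambda)$ solves \eqref{IntM}, and Theorem 1 gives $X\in\C\phi$ and $Y\in\C\phi'$. As $\int\Lambda\phi\neq0$ and $\int x\phi\phi'\neq0$, it follows that $U=0$, a contradiction. \hfill\qedsymbol

\textit{Proof of Theorem 2.} Fix the number $A$ given by Proposition 4 for $\eta=1/(4C_0)$. This is possible because $C_0$ does not depend on $A$. Let $\epsilon\leqslant1/(C_0A)$ and $T\geqslant2$, and set
\[
D(T)=\int_0^T\|\rho u\|^2\dd t,\qquad\chi(t)=\max\big(0,\min(t,1,T-t)\big),\qquad v=\chi u .
\]
By \eqref{eqlin}, $v$ solves, for all $t\in\R$,
\[
\partial_tv=\mathcal L_1v+\mathcal F,\qquad\mathcal F=\chi\Big((\mathcal L_\omega-\mathcal L_1)u+\sum_jm_je_j+r\Big)+\dot\chi u .
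\]
Lemma 1 gives $|(\mathcal L_\omega-\mathcal L_1)u|\leqslant C\epsilon|u|$. By \eqref{small} and \eqref{mod}, we also have $|m|+\|\rho r\|\leqslant C\epsilon\|\rho u\|$. Finally, \eqref{dec} shows that
\[
\int\Lambda u_2=\int(\Lambda-\Lambda_\omega)u_2,\qquad\int x\phi u_1=\int x(\phi-\phi_\omega)u_1,
\]
and both integrals are $O(\epsilon\|\rho u\|)$. Altogether,
\begin{equation}\label{source}
\int_\R\Big(\|\rho\mathcal F\|^2+\Big|\int\Lambda v_2\Big|^2+\Big|\int x\phi v_1\Big|^2\Big)\dd t\leqslant C\epsilon^2\big(1+D(T)\big).
\end{equation}

Let $\hat v_j(\lambda)=(2\pi)^{-1/2}\int_\R e^{-i\lambda t}v_j(t)\dd t$ be the Fourier transform in time. It belongs to $H^1(\R)$ for every $\lambda$, since $v$ has compact support in time. The equations $\partial_tv_1=L_-v_2+\mathcal F_1$ and $\partial_tv_2=-L_+v_1+\mathcal F_2$ become
\[
\mathcal H_\lambda(-i\hat v_2,\hat v_1)=(i\hat{\mathcal F}_1,\hat{\mathcal F}_2).
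\]
We apply Proposition 4 to $U=(-i\hat v_2,\hat v_1)$ and integrate in $\lambda$. Plancherel's theorem and \eqref{source} give
\[
\int_\R\|\rho v\|^2\dd t\leqslant\frac1{4C_0}\int_0^T\|\px(\zeta_Au)\|^2\dd t+CA\epsilon^2\big(1+D(T)\big).
\]
Since $v=u$ on $[1,T-1]$, the left-hand side is at least $D(T)-2\epsilon^2$. Proposition 3 then yields
\[
D(T)\leqslant CA\epsilon^2+\Big(\frac14+CA\epsilon^2\Big)D(T).
\]
We fix $\epsilon$, and with it $\delta$, so small that $CA\epsilon^2\leqslant\frac14$. As $D(T)$ is finite, we can absorb the last term. Letting $T\to+\infty$, we obtain
\begin{equation}\label{L2}
\int_0^{+\infty}\|\rho u\|^2\dd t\leqslant CA\epsilon^2 .
\end{equation}

By \eqref{mod} and \eqref{L2}, $\dot\beta$ and $\dot\omega$ are integrable. So $\beta(t)\to\beta_+$ and $\omega(t)\to\omega_+$, with $|\beta_+|+|\omega_+-1|\leqslant\epsilon$. By \eqref{small}, \eqref{equ} and \eqref{mod}, $\rho u$ is bounded in $H^1$ and $\rho\,\partial_tu$ is bounded in $H^{-1}$. The function $t\mapsto\|\rho u(t)\|^2$ is therefore Lipschitz. Being integrable, it tends to $0$. Hence
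\[
\|\rho u(t)\|_{L^\infty}^2\leqslant\|\rho u(t)\|\,\|\px(\rho u(t))\|\longrightarrow0\qquad(t\to+\infty).
\]
Finally, \eqref{dec} gives
\[
\big|\psi(t,x+\sigma(t))-e^{i\gamma(t)}e^{i\beta_+x}\phi_{\omega_+}(x)\big|\leqslant|u(t,x)|+\big|e^{i\beta(t)x}\phi_{\omega(t)}(x)-e^{i\beta_+x}\phi_{\omega_+}(x)\big| ,
\]
and the right-hand side tends to $0$ uniformly on bounded intervals. Undoing the scaling of Section 1.1 completes the proof. \hfill\qedsymbol

\end{document}
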